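\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{qn}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\iv}{^{-1}}

\begin{document}

\title[Compression gaps from lamplighters on circles]
{Prescribed compression gaps of groups from lamplighters on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20F69; Secondary 20F65, 20E22, 46B85}

\keywords{Uniform embeddings, compression gap, expanders, wreath
products, asymptotic dimension.}

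\begin{abstract}
We give a short proof of the theorem of Arzhantseva, Dru\c tu and
Sapir on finitely generated groups with prescribed compression in
Hilbert spaces and in uniformly convex Banach spaces. Our groups are
diagonal products of lamplighters on finite circles whose lengths form
a fixed geometric progression. Both bounds of the compression gap come
from one elementary length estimate. The only substantial result we
quote is Lafforgue's inequality for expanders, on which the original
proof also rests. The argument applies to every unbounded
non-decreasing subadditive function, and the groups are elementary
amenable and of asymptotic dimension $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform embeddings}
The work of Yu \cite{Yu} and of Kasparov and Yu \cite{KY} on the
Novikov conjecture drew attention to uniform embeddings of finitely
generated groups into Hilbert spaces and into uniformly convex Banach
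spaces. Guentner and Kaminker \cite{GK} introduced a number in
$[0,1]$, the compression, which records how much such embeddings have
to shrink large distances. Arzhantseva, Dru\c tu and Sapir \cite{ADS}
proved that all numbers in $[0,1]$ occur. They prescribed, in fact, a
finer invariant, which we now recall.

\subsection{Compression gaps}
Finitely generated groups carry word metrics
$\dist_G(g,h)=|g\iv h|_G$. We write $f_1\ll f_2$ when
$f_1(x)\le af_2(bx)+c$ for some constants $a,b,c>0$ and all $x$.

\begin{definition}[cf. \cite{ADS}]\label{gap}
A Lipschitz map $\phi$ from $G$ to a Banach space is an
\emph{$f$--embedding} if $\|\phi(g)-\phi(h)\|\ge f(\dist_G(g,h))$
whenever $g\ne h$. Given a class $\ee$ of Banach spaces, a pair
$(f_1,f_2)$ is an \emph{$\ee$--compression gap} of $G$ if
\begin{itemize}
\item[(1)] $G$ has an $f_1$--embedding into some space in $\ee$;
\item[(2)] $\eta\ll f_2$ for every non-decreasing $\eta$ such that $G$
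has an $\eta$--embedding into some space in $\ee$.
\end{itemize}
The \emph{$\ee$--compression} of $G$ is the supremum of those
$\alpha\ge0$ for which (1) holds with $f_1(x)=x^\alpha$.
\end{definition}

Let $\calc$ consist of the continuous unbounded subadditive functions
$\rho\colon\R_+\to\R_+$ such that, for large $x$, the functions
$\rho(x)$ and $x/\rho(x)$ increase and $x/(\rho(x)\log x)$ does not
decrease.

\begin{theorem}[\cite{ADS}, Theorem 1.5]\label{ads}
Let $\rho\in\calc$. Some finitely generated group of asymptotic
dimension at most $2$ has the compression gap
$\bigl(\rho/\log^{1+\epsilon}(x+1),\,\rho\bigr)$ for all $\epsilon>0$,
both for the class of Hilbert spaces and for the class of uniformly
convex Banach spaces. Every $\alpha\in[0,1]$ is the compression, for
both classes, of a finitely generated group of asymptotic dimension at
most $2$.
\end{theorem}

The proof in \cite{ADS} first produces a $p$-adic lattice generated by
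involutions. It then inserts finite quotients of this lattice into a
graph of groups, and builds an embedding from weighted normal forms.
Amenable groups with poor compression were found later by Austin
\cite{Au}, Olshanskii and Osin \cite{OO}, and Bartholdi and Erschler
\cite{BE}.

The work closest to ours is that of Brieussel and Zheng
\cite[Theorem 1.1]{BZ}. Using diagonal products of lamplighter groups
over $\Z$, they realize the $L_p$--compression gaps
$\bigl(\rho/\log^{1+\epsilon}(1+\rho),\,\rho\bigr)$ by elementary
amenable groups of asymptotic dimension $1$. They also bound the
compression of these groups in uniformly convex spaces. Their proof
requires lamp groups with a prescribed relative abelianization, an
estimate of the word metric on the whole diagonal product, and a choice
of scales adapted to $\rho$ through a piecewise approximation. We shall
need none of these three steps, and no normal forms.

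\subsection{Results of the paper}
A Banach space is \emph{$B$-convex} if it does not contain the spaces
$\ell_1^n$ with uniformly bounded distortion. All uniformly convex
spaces are $B$-convex. We obtain Theorem \ref{ads} from the following
stronger statement.

\begin{theorem}[see Theorem \ref{main}]\label{main1}
Let $\rho\colon\R_+\to\R_+$ be non-decreasing, unbounded and
subadditive. There is a finitely generated (locally finite)-by-cyclic
group of asymptotic dimension $1$ which, for every
$\beta\in(\frac12,1]$, has the compression gap
$$\left(\frac{\rho}{\log^{\beta}(2+\rho)}\,,\ \rho\right)$$
for each of the classes of Hilbert, uniformly convex and $B$-convex
spaces.
\end{theorem}

The variants of Theorem \ref{ads} in \cite[Theorem 5.5]{ADS}, which
concern Lafforgue's classes $\ee^{p,r}$ and the gap
$(\sqrt\rho,\rho)$, are covered as well.

\subsection{The plan of the proof}
Take $m$ elementary matrices generating $\SL_3(\F_q[T])$ and put
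$\lambda_k=(m+1)^k$. For each $k$ consider a circle with
$\lambda_{k+1}$ lamps. The lamps take values in a congruence quotient
$M_k$ of diameter about $n_k$, where $\rho(n_k\lambda_k)$ is about
$\lambda_k$. One generator of our group $G$ rotates all the circles.
The other $m$ generators act on the $k$-th circle at points spaced
$\lambda_k$ apart.

Each of the $m$ matrices is a commutator of two others. This lets us
multiply any set of lamps on the $k$-th circle by any of these
matrices, at cost $O(\lambda_k)$ and without touching the other circles
(Lemma \ref{key}). There are two consequences. First, $G$ contains the
expander $M_k$ stretched by the factor $\lambda_k$, which gives the
upper bound of the gap. Second, everything that can be done with
rotations by at most $\lambda_k$ from the initial position costs
$O(n_0\lambda_0+\dots+n_k\lambda_k)=O(n_k\lambda_k)$, which gives the
lower bound.

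The circles are what makes this sum geometric. Over a line one would
get $(n_0+\dots+n_k)\lambda_k$ instead, which is too large when $n_k$
grows slowly. Over circles we can afford an expander at every scale of
a fixed geometric progression, so no intermediate scales are left to
treat.

This use of circles, together with the identity (\ref{comm}), is our
contribution. The remaining ideas are borrowed. Rescaled expanders of
Lafforgue come from \cite{ADS}, and stretching a lamp group by placing
its generators far apart comes from \cite{BZ}. Isolating a lamp by a
commutator is the method of B.~H.~Neumann and H.~Neumann \cite{NN} and
of P.~Hall. It is applied to compression in \cite{OO} and, with the
same finite groups as here, in \cite{BE}; for residually finite groups
compare \cite{Wi}. The embedding in Lemma \ref{lower} is Tessera's
construction \cite{Te}, which is also used in \cite{BZ}. The range
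$\beta>\frac12$ is the one given by his summability condition.

\section{Embeddings of congruence quotients}\label{expand}

Fix a prime power $q=p^r$. Let $\ee$ be the class consisting of all
$B$-convex spaces and all spaces in the class $\ee^{p,r}$ of \cite{L1}.
We allow every $q$ only in order to match \cite[Theorem 5.5]{ADS}. For
Theorems \ref{ads} and \ref{main1} the reader may take $q=2$ and ignore
$\ee^{p,r}$.

\begin{notation}\label{gens}
Let $\Gamma=\SL_3(\F_q[T])$, a lattice in $\SL_3(\F_q((T\iv)))$. Let
$S=\{s_1,\dots,s_m\}$ be the set of elementary matrices
$e_{\mu\nu}(c)$ and $e_{\mu\nu}(cT)$ with $\mu\ne\nu$ and
$c\in\F_q\setminus\{0\}$. Thus $m=12(q-1)$.
\end{notation}

Write $[g,h]=ghg\iv h\iv$. Since $\F_q[T]$ is Euclidean, $\Gamma$ is
generated by elementary matrices. The relation
$[e_{\mu\kappa}(f),e_{\kappa\nu}(f')]=e_{\mu\nu}(ff')$, valid for
distinct $\mu,\kappa,\nu$, shows that $S$ generates $\Gamma$. It also
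gives the first of the following two properties; the second is clear.
\begin{itemize}
\item[$(S_1)$] Every element of $S$ has the form $[s_i,s_j]$.
\item[$(S_2)$] Every element of $S$ has order $p$, and its powers lie
in $S\cup\{1\}$.
\end{itemize}

For $n\ge1$ let $Q_n$ be the image of $\Gamma$ in
$\SL_3(\F_q[T]/(T^n))$. We keep the names $s_i$ for the images of the
generators, and denote the word length in $Q_n$ by $|\cdot|_S$. The
products of a lower and an upper unitriangular matrix are pairwise
distinct, so $q^{6n}\le|Q_n|\le q^{9n}$.

\begin{theorem}[Lafforgue]\label{laff}
For every $Y\in\ee$ there is a constant $P_Y$ such that for all $n\ge1$
and all maps $\phi\colon Q_n\to Y$,
\begin{equation}\label{poincare}
\frac1{|Q_n|^2}\sum_{u,v\in Q_n}\|\phi(u)-\phi(v)\|^2\le
\frac{P_Y}{|Q_n|}\sum_{u\in Q_n}\sum_{i=1}^m\|\phi(u)-\phi(us_i)\|^2 .
\end{equation}
\end{theorem}

For $\ee^{p,r}$, which contains the uniformly convex spaces, see
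\cite[Propositions 4.5 and 5.2]{L1}. For $B$-convex spaces see
\cite[Section 5]{L2}. We use two standard consequences.

\begin{lemma}\label{far}\strut
\begin{itemize}
\item[\rm(i)] There is a constant $C_0$ such that
$\diam Q_n\le C_0n$ for all $n$.
\item[\rm(ii)] If $Y\in\ee$ and $\phi\colon Q_n\to Y$ is
$A$-Lipschitz, then there are $u,v\in Q_n$ with $|u\iv v|_S>n$ and
$\|\phi(u)-\phi(v)\|\le A\sqrt{2mP_Y}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $W$ be a ball with $|W|\le|Q_n|/2$, and let $W^+$ be the
concentric ball whose radius is larger by $1$. Applied to the indicator
function of $W$, inequality (\ref{poincare}) gives
$|W|\le 2mP_{\R}|W^+\setminus W|$. So balls grow by a fixed factor at
each step until they contain more than half of $Q_n$. This happens at
radius $O(\log|Q_n|)=O(n)$, and any two such balls meet.

(ii) A ball of radius $n$ has at most $(m+1)^n\le q^{6n}/2$ elements.
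Hence $|u\iv v|_S>n$ for at least half of all pairs $(u,v)$. The right
side of (\ref{poincare}) is at most $mP_YA^2$, so one of these pairs is
as required.
\end{proof}

\section{Groups with prescribed compression gaps}\label{gr}

Let $\rho\colon\R_+\to\R_+$ be non-decreasing, unbounded and
subadditive.

\begin{notation}\label{scales}
For $k\ge0$ put $\lambda_k=(m+1)^k$, and let $n_k$ be the least
positive integer with $\rho(n_k\lambda_k)\ge\lambda_k$. Put
$R_k=n_k\lambda_k$ and $M_k=Q_{n_k}$.
\end{notation}

These numbers satisfy
\begin{equation}\label{Rk}
n_k\le n_{k+1}\qquad\mbox{and}\qquad
\lambda_k\le\rho(R_k)\le(1+\rho(1))\lambda_k .
\end{equation}
The first inequality holds because
$(m+1)\rho(n_{k+1}\lambda_k)\ge\rho(R_{k+1})\ge(m+1)\lambda_k$. For the
last one, note that $\rho(\lambda_k)\le\rho(1)\lambda_k$, and that
$\rho(R_k-\lambda_k)<\lambda_k$ if $n_k>1$.

Call $Z_k=\Z/\lambda_{k+1}\Z$ the \emph{$k$-th circle}, and let $B_k$
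be the group of all functions $Z_k\to M_k$. We regard $B_k$ as the
subgroup of $B=\prod_{l\ge0}B_l$ consisting of the elements that are
trivial on all other circles. Let an infinite cyclic group
$\langle t\rangle$ act on $B$ by rotating every circle:
$(tbt\iv)(y)=b(y-1)$. For $1\le i\le m$ let $a_i\in B$ be the element
which, on each circle $Z_k$, equals $s_i$ at the point $i\lambda_k$ and
$1$ elsewhere. Our group is
$$G=\langle t,a_1,\dots,a_m\rangle\le B\rtimes\langle t\rangle,$$
with the word metric given by these generators.

\begin{theorem}\label{main}
The group $G$ has the following properties.
\begin{itemize}
\item[\bf(I)] If $\eta$ is non-decreasing and $G$ has an
$\eta$--embedding into a space in $\ee$, then $\eta\ll\rho$.
\item[\bf(II)] For every $\beta\in(\frac12,1]$, the group $G$ has a
$\rho/\log^\beta(2+\rho)$--embedding into a Hilbert space.
\item[\bf(III)] The group $G$ is (locally finite)-by-cyclic and has
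asymptotic dimension $1$.
\end{itemize}
\end{theorem}

We first estimate lengths in $G$. The constants $C_1$ and $C_2$ below
depend only on $q$.

\begin{notation}
For $x\in\Z$ put $a_i(x)=t^xa_it^{-x}$. On $Z_k$ this element equals
$s_i$ at $x+i\lambda_k$ and $1$ elsewhere. For fixed $i$ the elements
$a_i(x)$ commute, and we put $a_i(X)=\prod_{x\in X}a_i(x)$ for finite
$X\subset\Z$. For $b\in B_k$ put $\ell(b)=\max_{y\in Z_k}|b(y)|_S$.
\end{notation}

We make two observations.
\begin{itemize}
\item[$(\mathbf{A})$] \emph{If $X\subset[-L,L]$ and $L\ge1$, then
$|a_i(X)|_G\le7L$.} Indeed, multiply the factors in increasing order of
$x$. After cancellation there remain at most $4L$ letters $t^{\pm1}$
and at most $2L+1$ letters $a_i$.

\item[$(\mathbf{B})$] \emph{If $|x-x'|<\lambda_l$, then $a_i(x)$ and
$a_j(x')$ commute on $Z_l$.} Indeed, for $i\ne j$ their supports in
$Z_l$ are disjoint, because
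$0<|x-x'+(i-j)\lambda_l|<\lambda_{l+1}$.
\end{itemize}

\begin{lemma}\label{key}
Each $B_k$ is contained in $G$, and every $b\in B_k$ satisfies
$$\lambda_k(\ell(b)-1)\le|b|_G\le C_1\lambda_k\,\ell(b).$$
\end{lemma}

\begin{proof}
Identify $Z_k$ with $\{0,\dots,\lambda_{k+1}-1\}$ and cut it into $m+1$
arcs of $\lambda_k$ consecutive integers. Let $J$ be a subset of one
arc, and let $s\in S$. Denote by $s_J\in B_k$ the function equal to $s$
on $J$ and to $1$ elsewhere. By $(S_1)$ we can write $s=[s_i,s_j]$. We
claim that
\begin{equation}\label{comm}
s_J=\bigl[\,a_i(J-i\lambda_k)\,a_i(J-(i+1)\lambda_k)\iv,\
a_j(J-j\lambda_k)\,\bigr].
\end{equation}
We check this on each circle $Z_l$.
\begin{itemize}
\item If $l<k$, the length of $Z_l$ divides $\lambda_k$. So the first
entry of the commutator is trivial on $Z_l$.
\item If $l>k$, any two integers in the union of the three translates
of $J$ differ by less than $(m+1)\lambda_k\le\lambda_l$. So the two
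entries commute on $Z_l$ by $(\mathbf B)$.
\item On $Z_k$, the first entry equals $s_i$ at the points of $J$,
because $J-\lambda_k$ is disjoint from $J$ in $Z_k$. The second entry
equals $s_j$ on $J$ and $1$ elsewhere.
\end{itemize}
This proves (\ref{comm}). The three translates of $J$ lie in
$[-\lambda_{k+1},\lambda_{k+1}]$, so $|s_J|_G\le42\lambda_{k+1}$ by
$(\mathbf A)$. Now $b$ is a product of $\ell(b)$ functions with values
in $S\cup\{1\}$, and each of them is a product of at most $m(m+1)$
elements of the form $s_J$. Hence $b\in G$, and the second inequality
holds with $C_1=42m(m+1)^2$.

For the first inequality take a shortest word representing $b$. Its
exponent sum in $t$ is zero, so it can be rewritten as
$$b=a_{i_1}(x_1)^{\pm1}\cdots a_{i_w}(x_w)^{\pm1},
\qquad\sum_{\nu<w}|x_{\nu+1}-x_\nu|\le|b|_G .$$
Fix $y\in Z_k$. To compute $b(y)$ we keep only the factors with
$x_\nu\equiv y-i_\nu\lambda_k \pmod{\lambda_{k+1}}$. If two of these
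have different indices $i_\nu$, then their positions $x_\nu$ differ by
a non-zero multiple of $\lambda_k$. So the index changes at most
$|b|_G/\lambda_k$ times along the factors we kept. Thus $b(y)$ is a
product of at most $|b|_G/\lambda_k+1$ powers of elements of $S$. By
$(S_2)$, $|b(y)|_S\le|b|_G/\lambda_k+1$.
\end{proof}

\begin{notation}
Let $N_k$ be the subgroup generated by all $a_i(x)$ with $1\le i\le m$
and $|x|\le\lambda_k$.
\end{notation}

\begin{lemma}\label{diam}
Every $g\in N_k$ satisfies $|g|_G\le C_2R_k$. In particular, $N_k$ is
finite.
\end{lemma}

\begin{proof}
The generators of $N_k$ have order $p$. Since
$2\lambda_k<\lambda_{k+1}$, they commute on every $Z_l$ with $l>k$, by
$(\mathbf B)$. Write $g$ as a word in these generators, sort the
letters, and reduce the exponents modulo $p$. The result $g'$ agrees
with $g$ on all $Z_l$ with $l>k$, and it is a product of at most $mp$
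elements $a_i(X)$ with $X\subset[-\lambda_k,\lambda_k]$. Hence
$g=g'b_0\cdots b_k$ with $b_l\in B_l$. By $(\mathbf A)$,
Lemma~\ref{key}, Lemma~\ref{far}(i) and (\ref{Rk}),
\[
|g|_G\le7mp\lambda_k+C_0C_1\sum_{l=0}^kn_l\lambda_l
\le(7mp+2C_0C_1)R_k .\qedhere
\]
\end{proof}

The next lemma gives part {\bf(I)} of Theorem \ref{main}.

\begin{lemma}[\bf Upper bound]\label{upper}
Let $\eta$ be non-decreasing and let $\phi$ be an $\eta$--embedding of
$G$ into $Y\in\ee$. Then $\eta(x)\le C\rho(x)$ for some constant $C$
and all $x\ge R_0$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is $A$-Lipschitz. Identify $M_k$ with the subgroup
of $B_k$ of functions supported at $0$. By Lemma \ref{key}, the
restriction of $\phi$ to $M_k$ is $AC_1\lambda_k$-Lipschitz for the
word metric of $M_k$. Lemma~\ref{far}(ii) provides $u,v\in M_k$ with
$$|u\iv v|_S\ge n_k+1\qquad\mbox{and}\qquad
\|\phi(u)-\phi(v)\|\le A'\lambda_k,$$
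where $A'=AC_1\sqrt{2mP_Y}$. By Lemma \ref{key} again,
$\dist_G(u,v)\ge R_k$. So $\eta(R_k)\le A'\lambda_k$ for all $k$. If
$R_k\le x<R_{k+1}$, then by (\ref{Rk})
\[
\eta(x)\le\eta(R_{k+1})\le A'(m+1)\lambda_k\le A'(m+1)\rho(x).\qedhere
\]
\end{proof}

We turn to part {\bf(II)}. Let $\pi$ be the right regular
representation of $G$ on $\ell^2(G)$, so that $(\pi(g)\xi)(h)=\xi(hg)$.
Define $\xi_k\in\ell^2(G)$ by
$$\xi_k(ft^z)=\frac{\lambda_k-|z|}{\sqrt{2\lambda_k|N_k|}}
\qquad\mbox{for }f\in N_k,\ |z|\le\lambda_k,$$
and $\xi_k=0$ elsewhere. With $\delta_g\in\ell^2(G)$ the indicator
function of $g$, put
$$\psi(g)=\delta_g\oplus\bigoplus_{k\ge0}
\frac{\pi(g)\xi_k-\xi_k}{(k+1)^\beta}.$$

\begin{lemma}[\bf Lower bound]\label{lower}
For $\beta\in(\frac12,1]$, a scalar multiple of $\psi$ is a
$\rho/\log^\beta(2+\rho)$--embedding of $G$ into a Hilbertian sum of
copies of $\ell^2(G)$.
\end{lemma}

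\begin{proof}
We have $ft^za_i=fa_i(z)t^z$, and $a_i(z)\in N_k$ for
$|z|\le\lambda_k$. Hence $\pi(a_i)\xi_k=\xi_k$. The function
$\pi(t)\xi_k-\xi_k$ has $2\lambda_k|N_k|$ non-zero values, all of
modulus $(2\lambda_k|N_k|)^{-1/2}$, so its norm is $1$. Therefore
$$\|\pi(g)\xi_k-\pi(h)\xi_k\|\le\dist_G(g,h)\qquad
\mbox{for all }g,h\in G.$$
Since $\sum_k(k+1)^{-2\beta}<\infty$, the map $\psi$ is well defined
and Lipschitz. Note also that
$$\|\xi_k\|^2=\frac1{2\lambda_k}\sum_{|z|\le\lambda_k}(\lambda_k-|z|)^2
\ge\frac{\lambda_k^2}{3}.$$

Fix an integer $K>2(C_2+1)$. By Lemma \ref{diam}, all elements in the
support of $\xi_k$ have length less than $KR_k/2$. Suppose that
$x=\dist_G(g,h)\ge KR_0$, and choose $k$ with $KR_k\le x<KR_{k+1}$.
Then $\pi(g)\xi_k$ and $\pi(h)\xi_k$ have disjoint supports, so
$$\|\psi(g)-\psi(h)\|\ge\frac{\sqrt2\,\|\xi_k\|}{(k+1)^\beta}
\ge\frac{\lambda_k}{2(k+1)^\beta}.$$
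By (\ref{Rk}) and subadditivity,
$$\lambda_k\le\rho(x)\le K\rho(R_{k+1})\le
K(1+\rho(1))(m+1)\lambda_k .$$
In particular $k+1\le\log(2+\lambda_k)\le\log(2+\rho(x))$. It follows
that
$$\|\psi(g)-\psi(h)\|\ge\frac{c\,\rho(x)}{\log^\beta(2+\rho(x))}$$
with $c>0$ independent of $g$ and $h$. After decreasing $c$, the same
holds for $1\le x<KR_0$, because $\|\delta_g-\delta_h\|=\sqrt2$. So
$\psi/c$ is the required embedding.
\end{proof}

It remains to prove part {\bf(III)}. The kernel of the projection
$G\to\langle t\rangle$ is $N=\bigcup_kN_k$, which is locally finite by
Lemma \ref{diam}. An infinite finitely generated group has positive
asymptotic dimension. The next lemma says that the asymptotic dimension
of $G$ is at most $1$.

\begin{lemma}\label{asdim}
For every $k$, the group $G$ is covered by two families of uniformly
bounded sets such that distinct sets in the same family are more than
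$\lambda_k$ apart.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_k$. The sets
$$t^{j\lambda}fN_{k+1}\{1,t,\dots,t^{\lambda-1}\},\qquad
j\in\Z,\ f\in N,$$
cover $G$, and they are left translates of one finite set. Divide them
into two families by the parity of $j$. Let $g=t^{j\lambda}ft^z$ and
$g'=t^{j'\lambda}f't^{z'}$ be at distance at most $\lambda$, where
$f,f'\in N$, $0\le z,z'<\lambda$ and $j\equiv j'\pmod 2$. Projecting to
$\langle t\rangle$ gives $j=j'$. Since $|g\iv g'|_G\le\lambda$, we have
$g\iv g'\in N_kt^{z'-z}$. Hence
$f\iv f'\in t^zN_kt^{-z}\subset N_{k+1}$, so $(j,f)$ and $(j',f')$
define the same set.
\end{proof}

This completes the proof of Theorem \ref{main}, and so of
Theorem \ref{main1}.

\begin{proof}[Proof of Theorem \ref{ads}]
Let $\rho\in\calc$ and take $a$ large. Let $\tilde\rho(x)=\rho(x)$ for
$x\ge a$, and $\tilde\rho(x)=x\rho(a)/a$ for $x\le a$. Then
$\tilde\rho$ is non-decreasing and unbounded. It is subadditive because
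$\tilde\rho(x)/x$ does not increase. Apply Theorem \ref{main} to
$\tilde\rho$, with $\beta=1$. Clearly $\tilde\rho\ll\rho$. Since
$\tilde\rho$ grows at most linearly, each of the functions
$\rho(x)/\log^{1+\epsilon}(x+1)$ and $\sqrt{\rho(x)}$ is at most a
constant multiple of $\tilde\rho(x)/\log(2+\tilde\rho(x))$ for
$x\ge1$. After rescaling the embedding, we see that
$$\left(\frac{\rho}{\log^{1+\epsilon}(x+1)}\,,\ \rho\right)
\qquad\mbox{and}\qquad(\sqrt\rho,\ \rho)$$
are compression gaps of $G$ for every subclass of $\ee$ containing the
Hilbert spaces. This includes the uniformly convex spaces and
$\ee^{p,r}$.

To get compression $\alpha$, apply Theorem \ref{main} to $x^\alpha$ if
$0<\alpha\le1$, and to $\log(1+x)$ if $\alpha=0$.
\end{proof}

At each single scale our two bounds agree up to a constant factor. The
logarithm enters only when the scales are added up in the definition of
$\psi$. The argument thus leaves the following unanswered.

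\begin{qn}
For which $\rho\in\calc$ does some finitely generated group have the
Hilbert space compression gap $(\rho,\rho)$?
\end{qn}

\end{document}
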